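\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cT}{\mathcal T}

\title{Which rubber bodies are Hamiltonizable?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\it Key words: Nonholonomic mechanics, rubber rolling, invariant measures, Chaplygin systems, Fuchsian hyperbolic equations}

\medskip
\noindent{\it AMS MSC}: 37J60, 70F25, 70E18, 35L80, 52A15.

\begin{abstract}
A rubber body rolls without slipping or twisting. Koiller and Ehlers showed that a balanced rubber ball rolling over a sphere is Hamiltonian after a change of time, and proposed the study of other shapes. We treat arbitrary smooth strictly convex bodies in $\R^3$. Over a plane there is a trichotomy. With three equal moments of inertia, every shape is Hamiltonizable. With exactly two equal moments, the Hamiltonizable bodies are the solids of revolution. With three distinct moments, a Hamiltonizable body is symmetric in the plane orthogonal to the middle axis of inertia, and is determined by its section by that plane. Taking this section identifies the Hamiltonizable bodies that have three planes of symmetry with an {\it open} set in the space of doubly symmetric ovals. These bodies therefore depend on an arbitrary function, and infinitely many of them are homogeneous. Over a sphere we show that, apart from explicit resonances, a balanced ball with nearly equal, distinct moments also lies in an infinite dimensional Hamiltonizable family.
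\end{abstract}

\tableofcontents

\section{Introduction}

A nonholonomic system is in general not Hamiltonian, and need not preserve any volume. For Chaplygin systems with two degrees of freedom the two questions are the same: an invariant volume produces a change of time that makes the reduced equations Hamiltonian \cite{Chaplygin,CCLM,GM}. Rubber rolling of a convex body over a plane or a sphere is such a system. Koiller and Ehlers \cite{KE} carried out the reduction and found the change of time for a balanced ball; see also \cite{BM}. In their section 4.4 they raised the question of invariant measures for general shapes, and suggested solids of revolution and ellipsoids as the next rubber examples.

Borisov, Mamaev and Bizyaev \cite{BMB} organized the examples into a hierarchy. The positive cases on a plane that we know from the literature are bodies with spherical inertia, solids of revolution (see also \cite{Koiller}), the balanced ball, and ellipsoids with a special mass distribution. An unbalanced ball can have limit cycles, and then has no invariant volume \cite{BBM}. For related results with twisting allowed, see \cite{Yaroshchuk,FGM}. In these works the shape is taken from a prescribed class. Here the shape is the unknown, and no symmetry or closeness to an example is assumed in Theorem \ref{rigid}.

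Section 2 turns the question into a differential equation for the support function. A reader familiar with Chaplygin systems needs only (\ref{Theta}) and the three lemmas from it. Section 3 treats the plane, and section 4 the sphere.

\subsection{Geometry of a rubber body}

A {\it body} is a compact convex set in $\R^3$ with $C^\infty$ boundary of positive Gaussian curvature. It has unit mass, center of mass $O$ in its interior, and inertia tensor $I$ at $O$ with eigenvalues $0<I_1\le I_2\le I_3$. Except when we speak of homogeneous bodies, the shape and $I$ are independent data. Vectors are written in the body frame, and $(a\otimes b)\xi=(b,\xi)a$.

Let $\gamma\in S^2$ be the exterior normal at the contact point, and $h(\gamma)>0$ the support function. The contact point $r$ satisfies
\[
r=h\gamma+x,\qquad x=\nabla h,\qquad dr=R\,d\gamma,\qquad R=\nabla^2h+h>0 .
\]
The inertia tensor at the contact point is $J=I+|r|^2-r\otimes r$. Let $S$ be the restriction of this quadratic form to $\gamma^\perp$, and let $w$ be the tangential part of $J\gamma$. Put
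\begin{equation}\label{theta}
\theta=-S^{-1}w,\qquad \rho=\gamma+\theta,\qquad\text{so that}\qquad J\rho=\lambda\gamma,\quad(\rho,\gamma)=1
\end{equation}
for a scalar $\lambda$.

The body rolls over a fixed sphere of signed curvature $k$, where $k>0$ for external rolling and $k=0$ for a plane. We assume $1+kR$ invertible. There are no applied forces, and the motion reduces to $TS^2$. We call the body {\it Hamiltonizable} if a change of time $d\tau=e^{-\phi(\gamma)}dt$ turns the reduced motion into the geodesic flow of $e^{-2\phi}$ times the kinetic metric. This is the conformally symplectic property of \cite{KE}. It is equivalent to the existence of an invariant volume (Proposition \ref{criterion}).

\subsection{Main results}

When $I_1<I_2<I_3$, the {\it middle plane} is the plane through $O$ orthogonal to the axis of $I_2$. The {\it section} of a body is its intersection with that plane.

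\begin{theorem}\label{rigid}
Consider rubber rolling over a plane.
\begin{enumerate}
\item[(a)] If $I_1=I_2=I_3$, every body is Hamiltonizable.
\item[(b)] If exactly two moments are equal, a body is Hamiltonizable if and only if it is a solid of revolution about the remaining principal axis.
\item[(c)] If $I_1<I_2<I_3$, every Hamiltonizable body is symmetric in the middle plane. Two Hamiltonizable bodies with the same $I$ and the same section coincide.
\end{enumerate}
\end{theorem}

We claim no novelty for (a) or for the sufficiency in (b). The theorem shows in particular that a body with non-spherical inertia and no plane of symmetry never preserves a volume.

By an {\it oval} we mean a smooth closed curve of positive curvature around $O$ in the middle plane. It is {\it doubly symmetric} if it is symmetric in the two principal axes lying in that plane. By (c), a Hamiltonizable body with such a section is symmetric in all three principal planes. Bodies and ovals carry the $C^\infty$ topology of their support functions.

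\begin{theorem}\label{open}
Let $I_1<I_2<I_3$ and $k=0$. Taking the section is a homeomorphism from the set of Hamiltonizable bodies symmetric in the three principal planes onto an open subset $\mathcal U_I$ of the space of doubly symmetric ovals. The set $\mathcal U_I$ contains all circles centered at $O$, and the ellipses with squared semiaxes $I_1-\mu$, $I_3-\mu$, for $\mu<I_1$.
\end{theorem}

Thus none of these bodies is isolated. Its section can be deformed in any small doubly symmetric way, and the rest of the surface adjusts in exactly one way. Over a sphere the equation for $h$ has order three, and our result is local.

\begin{theorem}\label{sphere}
Let $b,i>0$, $\beta=kb\ne-1$ and $\nu=b^2/(i+b^2)$. Assume that
\begin{equation}\label{nonres}
\mu_d:=2\nu(1-\beta^2)(d+1)-\beta(2d-1)(2d+3-\beta)\ne0,\qquad d=1,2,\dots
\end{equation}
Let $N$ be symmetric and traceless, with simple eigenvalues. For every small $\varepsilon\neq0$, the ball $h=b$ with inertia $I=i+\varepsilon N$ belongs to an infinite dimensional manifold of real analytic bodies with the same inertia, all Hamiltonizable over the support of curvature $k$.
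\end{theorem}

Condition (\ref{nonres}) holds for $-1<\beta\le0$ and for $\beta=1$. For given $\nu$ it fails for at most countably many $\beta$.

\begin{corollary}\label{homog}
There is an infinite dimensional family of homogeneous real analytic bodies, with three distinct moments of inertia, that are Hamiltonizable over a plane.
\end{corollary}

We do not determine the boundary of $\mathcal U_I$, and we do not decide whether an oval that is not doubly symmetric can be the section of a Hamiltonizable body.

Three ideas are borrowed. Rigidity is extracted from singular points forced by topology, as in Voss's work on closed Weingarten surfaces \cite{Voss}. Solving for a flat remainder by singular energy estimates is the Fuchsian method \cite{Kich}. The Banach algebras of section 4 are a variant of those used for the Goursat problem in \cite{Wagschal}.

\section{Preliminaries}

\subsection{The reduced equations}

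Let $\Omega$ be the angular velocity and $M=J\Omega$. The constraints and the momentum equation \cite[section 2]{KE} are
\begin{equation}\label{motion}
(\Omega,\gamma)=0,\qquad \gamma\times\Omega=\dot\gamma+k\dot r,\qquad
\dot M+\Omega\times M-\dot r\times(\Omega\times r)\parallel\gamma .
\end{equation}
The kinetic metric on $S^2$ is $G(\dot\gamma,\dot\gamma)=(S\Omega,\Omega)$. Define
\begin{equation}\label{Theta}
\Theta=c_k\,\big(\theta,(1+kR)\,d\gamma\big),\qquad c_k=\frac{1-k^2\det R}{\det(1+kR)} .
\end{equation}
The next proposition is the general criterion of \cite{CCLM,GM}, written out for our problem.

\begin{proposition}\label{criterion}
The following are equivalent: the body is Hamiltonizable; the reduced flow preserves a smooth volume form on $TS^2$; $d\Theta=0$.
\end{proposition}

\begin{proof}
For a variation $\delta\gamma$ put $V=(1+kR)\dot\gamma$, $W=(1+kR)\delta\gamma$ and $\Sigma=W\times\gamma$. Note that $\Omega=V\times\gamma$. The Euler--Lagrange expression of $L=\frac12(J\Omega,\Omega)$ is $\frac d{dt}(M,\Sigma)-\delta L$. By (\ref{motion}) it equals
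\[
(M,\dot\Sigma-\delta\Omega+\Omega\times\Sigma)+(\Omega\times r,\ \Sigma\times\dot r-\Omega\times\delta r).
\]
The last term vanishes because $R(1+kR)$ is symmetric. Since $\dot W=\delta V$,
\[
\dot\Sigma-\delta\Omega+\Omega\times\Sigma=W\times\dot\gamma-V\times\delta\gamma+V\times W=-c_k\,V\times W .
\]
Now use $(M,\gamma)=-(\theta,S\Omega)$ and $(\gamma,V\times W)\theta=(\theta,V)\Sigma-(\theta,W)\Omega$. With the connection and the musical isomorphism of $G$, we obtain
\begin{equation}\label{reduced}
\nabla_{\dot\gamma}\dot\gamma=\Theta(\dot\gamma)\,\dot\gamma-G(\dot\gamma,\dot\gamma)\,\Theta^\sharp .
\end{equation}
This is the geodesic equation of $e^{-2\phi}G$ in the time $d\tau=e^{-\phi}dt$ exactly when $\Theta=d\phi$.

The divergence of (\ref{reduced}) for the Liouville volume is $\Theta(\dot\gamma)$. So $e^{-\phi}$ is an invariant density if $\Theta=d\phi$. Conversely, let $e^{-\Phi}$ be an invariant density on $TS^2$. Then $\dot\Phi=\Theta(\dot\gamma)$, and the terms of first order at $\dot\gamma=0$ show that $\Theta$ is the differential of $\Phi$ restricted to the zero section. Finally, closed $1$-forms on $S^2$ are exact.
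\end{proof}

\noindent{\it Examples.} For the ball $h=b$ we get $\Theta=\frac12(1-kb)\,d\log((I+b^2)^{-1}\gamma,\gamma)$, which gives the exponent found in \cite{KE}. For the ellipsoid $h^2=(I\gamma,\gamma)-\mu$ we have $w=0$, so $\Theta=0$. These give the circles and ellipses in Theorem \ref{open}. If $I=i$ is scalar and $k=0$, then $\theta=hx/(i+h^2)$ and $\Theta=\frac12d\log(i+h^2)$. This proves Theorem \ref{rigid}(a).

\begin{remark}
A potential depending on $\gamma$ does not alter $\Theta$. The bodies we construct therefore remain Hamiltonizable under gravity normal to the plane.
\end{remark}

\subsection{The equation for the support function}

\begin{lemma}\label{pde}
Let $k=0$, and define an endomorphism $A$ of $\gamma^\perp$ by
\begin{equation}\label{A}
SA=(r,\rho)+x\otimes\theta-2\,\theta\otimes x .
\end{equation}
Then $d\Theta=0$ if and only if $AR$ is symmetric. In an orthonormal frame this reads
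\begin{equation}\label{E}
(A_{11}-A_{22})R_{12}+A_{12}R_{22}-A_{21}R_{11}=0 .
\end{equation}
\end{lemma}

\begin{proof}
Here $\Theta=(\theta,d\gamma)$, which is closed exactly when the covariant derivative $D\theta$ is symmetric. Differentiate $J\rho=\lambda\gamma$, using $dJ=2(r,dr)-dr\otimes r-r\otimes dr$, and take the tangential part. The result is
\[
D\theta=\lambda S^{-1}-1-\theta\otimes\theta+AR ,
\]
and the first three terms are symmetric.
\end{proof}

The matrix $A$ depends only on $(\gamma,h,x)$. So (\ref{E}) is a quasilinear equation of second order, with principal symbol $\xi\mapsto\xi\wedge A\xi$ up to sign. Along a solution, $A=(AR)R^{-1}$ is the product of a symmetric and a positive definite matrix, so it is diagonalizable over $\R$. Hence the equation is strictly hyperbolic except where $A$ is scalar. We call those points {\it singular}. {\it Every solution has a singular point}, since otherwise the eigenlines of the larger eigenvalue would form a line field on $S^2$.

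\subsection{Two facts on plane vector fields}

\begin{lemma}\label{saddle}
Let $P(s)$ and $\Phi(s,u)$ be smooth, with $P(s_0)=\Phi(s_0,u_0)=0$ and $P'(s_0)\Phi_u(s_0,u_0)>0$. Then $Pu'+\Phi(s,u)=0$ has exactly one germ of smooth solution with $u(s_0)=u_0$. It depends continuously on $(P,\Phi)$ in the $C^\infty$ topology.
\end{lemma}

\begin{proof}
The field $P\partial_s-\Phi\partial_u$ has a hyperbolic saddle at $(s_0,u_0)$. The graph of $u$ must be the separatrix transverse to the invariant line $s=s_0$. Apply the stable manifold theorem.
\end{proof}

\begin{lemma}\label{time}
Let $Z_1,Z_2$ be everywhere independent smooth vector fields on a simply connected plane domain. Near any compact subset there is a smooth function $T$ with $Z_1T>0$ and $Z_2T>0$.
\end{lemma}

\begin{proof}
By Kamke's theorem (see \cite{HR}), a nowhere vanishing smooth field on such a domain has a $C^1$ first integral without critical points on each relatively compact subdomain. Take first integrals $T_1$ of $Z_1$ and $T_2$ of $Z_2$, with signs chosen so that $Z_2T_1>0$ and $Z_1T_2>0$. Let $T$ be a smooth approximation of $T_1+T_2$.
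\end{proof}

\section{Rubber rolling over a plane}

\subsection{Two equal moments of inertia}

We prove Theorem \ref{rigid}(b). Write $I=i+\varepsilon\,e\otimes e$, with $|e|=1$ and $\varepsilon\ne0$ not necessarily small. Let $c$ and $s$ be the cosine and sine of the angle between $\gamma$ and $e$. Take $e_1$ along the meridians, pointing away from $e$, and $e_2$ along the parallels. Put
\[
j=i+h^2,\qquad L=j+\varepsilon s^2>0,\qquad U=jc-hsx_1,\qquad \varrho=hs+cx_1 .
\]
The component of $r$ orthogonal to $e$ has coordinates $(\varrho,x_2)$, and $sx_2$ is the derivative of $h$ with respect to longitude. We have
\[
S=\begin{pmatrix}L+x_2^2&-x_1x_2\\-x_1x_2&j+x_1^2\end{pmatrix},\qquad
S\Big(\theta-\frac{hx}{j}\Big)=\frac{\varepsilon sU}{j}\,e_1 ,
\]
and $\det S=L(j+x_1^2)+jx_2^2$. Solving for $\theta$ and subtracting $\frac12\nabla\log L=(hx+\varepsilon sc\,e_1)/L$ gives
\begin{equation}\label{axi}
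\theta-\tfrac12\nabla\log L=\frac{\varepsilon\,sx_2}{L\det S}\,(-Z_2,Z_1),\qquad
Z=(L\varrho+hsx_2^2,\ Ux_2).
\end{equation}
For a solid of revolution $x_2=0$, so $\Theta$ is exact.

Conversely, let $\Theta=d\phi$. By (\ref{axi}), $\phi-\frac12\log L$ is a first integral of $Z$. This field is smooth at the poles. Indeed, with $n=e-c\gamma$,
\[
Z=j(cx-hn)-\varepsilon\big(h|n|^2-c(x,n)\big)n+h\,(sx_2)\,(x_2,-x_1).
\]
Moreover $\nabla(c/h)=-(\varrho,cx_2)/h^2$, so
\[
h^2\,Z(c/h)=-L\varrho^2-(h^2+ic^2)\,x_2^2 .
\]
This is negative except at the two points where $r$ lies on the axis, which are the maximum and the minimum of $c/h$. Every orbit of $Z$ other than the maximum therefore converges to the minimum, and the first integral is constant. Then (\ref{axi}) gives $sx_2\equiv0$, so $h$ does not depend on longitude. \qed

\subsection{Three distinct moments: the singular points}

For the rest of section 3 we assume $I_1<I_2<I_3$. Given a principal axis $e$, with moment $I_e$, let $s$ and $\psi$ be longitude and latitude about $e$. Use the frame $e_1=\partial_s/\cos\psi$, $e_2=\partial_\psi$, and put
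\[
y=(r,e)=h\sin\psi+x_2\cos\psi .
\]
The entries of $A$ are smooth functions of $(s,\psi,h,x_1,y)$. Reflection in $e^\perp$ shows that under $(\psi,y)\mapsto(-\psi,-y)$ the diagonal entries are even and the others are odd. On the equator $\psi=0$ define functions of $s$:
\[
\alpha_1=(Ie_1,e_1)-I_e,\qquad \alpha_2=I_e-(I\gamma,\gamma),\qquad v=(Ie_1,\gamma).
\]
They satisfy $\alpha_1'=-2v$ and $v'=\alpha_1+\alpha_2$. The constant $\Pi=\alpha_1\alpha_2+v^2$ is minus the determinant of $I-I_e$ on $e^\perp$. So $\Pi>0$ exactly when $e$ is the middle axis. Put
\[
j_1=I_e+\alpha_1+h^2,\qquad j_2=I_e+h^2+x_1^2,\qquad a=h\alpha_1-vx_1 .
\]
At $\psi=y=0$ we have $S=\operatorname{diag}(j_1,j_2)$ and $\theta=(\theta_1,0)$ with $\theta_1=(hx_1-v)/j_1$. The matrix $A$ is diagonal there, with $A_{11}=h/j_1$ and $A_{22}=(h+x_1\theta_1)/j_2$. By parity,
\begin{equation}\label{exp}
\begin{aligned}
j_1j_2(A_{11}-A_{22})&=-a+O_2,\\
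j_1j_2A_{12}&=b_1y+b_0\psi+O_3,\\
j_1j_2A_{21}&=c_1y+c_0\psi+O_3 .
\end{aligned}
\end{equation}
Here $O_n$ means order $n$ in $(\psi,y)$, and $b_0,b_1,c_0,c_1$ are functions of $(s,h,x_1)$.

\begin{lemma}\label{coeff}
Where $a=0$ we have $v\ne0$. With $\kappa=j_1/j_2$ and $m=h\Pi/v^2$, at such points
\[
b_1=2v/\kappa,\qquad b_0=-vm,\qquad c_1=-v,\qquad c_0=2v\kappa m .
\]
\end{lemma}

\begin{proof}
If $a=v=0$, then $\alpha_1=0$ and $I_e$ is a double eigenvalue. So $v\neq0$. Hence $x_1=h\alpha_1/v$ and $hv+x_1\alpha_2=vm$.

We work to first order in $(\psi,y)$, and use $A_{11}=A_{22}=h/j_1$. We have $x_2=y-h\psi$ and $S_{12}=-v\psi-x_1x_2=j_1\theta_1\psi-x_1y$. The $e$-component of $J\rho=\lambda\gamma$ gives
\[
\theta_2=hy/j_1+\ell\psi,\qquad \ell=\lambda/j_2-1 .
\]
The off-diagonal entries of (\ref{A}) then become
\begin{align*}
j_1A_{12}&=x_1\theta_2-2\theta_1x_2-hS_{12}/j_1=2vy/j_1+(x_1\ell+h\theta_1)\psi,\\
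j_2A_{21}&=x_2\theta_1-2\theta_2x_1-hS_{12}/j_1=-vy/j_1-2(x_1\ell+h\theta_1)\psi .
\end{align*}
From $\lambda=(I\gamma,\gamma)+x_1^2-j_1\theta_1^2$ we get $j_2\ell=-h^2-\alpha_2-j_1\theta_1^2$. The equality $A_{11}=A_{22}$ says that $hj_2-j_1x_1\theta_1=hj_1$. Therefore
\[
j_2(x_1\ell+h\theta_1)=-x_1(h^2+\alpha_2)+hj_1\theta_1=-(hv+x_1\alpha_2)=-vm . \qedhere
\]
\end{proof}

\begin{proposition}\label{sing}
Let $h$ be Hamiltonizable, let $e$ be the middle axis, and let $C$ be its equator. Then $y=0$ on $C$, and the singular points are the zeros of $a$ on $C$. At each of them $m>0$, $R_{12}=0$ and $a'=-v(m+R_{11})\neq0$. Moreover $z=R_{22}/\kappa$ is the unique positive root of
\begin{equation}\label{root}
z(2z-m)=R_{11}(2m-z),\qquad\text{and so}\qquad m/2<z<2m .
\end{equation}
\end{proposition}

\begin{proof}
At a singular point the right side of (\ref{A}) is symmetric, so $x$ and $\theta$ are linearly dependent. Choose the frame so that $x_2=\theta_2=0$. The right side of (\ref{A}) is then diagonal, with first entry $h>0$. Thus $S$ is diagonal and $w_2=0$, so $e_2$ is an eigenvector of $J$. Being orthogonal to $r$, it is also an eigenvector of $I$. Every singular point therefore satisfies $\psi=y=a=0$ for some principal axis $e$.

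At such a point $dh=x_1ds$ and $dx_1=(R_{11}-h)ds+R_{12}d\psi$. Hence
\[
da=-v(m+R_{11})\,ds-vR_{12}\,d\psi,\qquad dy=R_{12}\,ds+R_{22}\,d\psi .
\]
Differentiate (\ref{E}) there, using (\ref{exp}) and Lemma \ref{coeff}. The coefficients of $ds$ and $d\psi$ give
\[
R_{12}\,(m+2R_{11}+2z)=0,\qquad R_{12}^2/\kappa+z(2z-m)+R_{11}(z-2m)=0 .
\]
Since $R_{11}$ and $z$ are positive, the second relation is impossible for $m\le0$. So $m>0$, and $e$ is the middle axis. The first relation gives $R_{12}=0$, and (\ref{root}) follows.

On $C$ we have $R_{12}=y'$, and $A_{12},A_{21}$ are smooth multiples of $y$. Along the given solution, (\ref{E}) can thus be read as a linear equation
\[
Py'+Qy=0,\qquad P=j_1j_2(A_{11}-A_{22}).
\]
At a singular point $P'=v(m+R_{11})$ and $Q=v(2z+R_{11})$ have the same sign. By Lemma \ref{saddle}, $y$ vanishes on $C$ near that point.

The set of points of $C$ near which $y\equiv0$ is therefore open and nonempty. At a limit point of this set $y=0$, and either $P\ne0$ or the point is singular. In both cases $y\equiv0$ nearby. So the set is all of $C$.
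\end{proof}

In particular there are finitely many singular points, and the curve $r(C)$ lies in the middle plane. Hence $g=h|_C$ is the support function of the section.

\subsection{The section determines the body}\label{unique}

Since $y=0$ on $C$, the Taylor series of $h$ has the form
\[
h=g(s)+\tfrac12(\varrho(s)-g(s))\,\psi^2+\sum_{n\ge3}h_n(s)\psi^n,\qquad \varrho=R_{22}|_C>0 .
\]
On $C$, the functions $a$, $b_i$, $c_i$ and $R_{11}=g''+g$ depend only on $g$. To leading order $y=\varrho\psi$ and $R_{12}=\varrho'\psi$. The coefficient of $\psi$ in (\ref{E}) is the Riccati equation
\begin{equation}\label{ric}
-a\varrho'+(b_1\varrho+b_0)\varrho-(c_1\varrho+c_0)R_{11}=0 .
\end{equation}
For $n\ge3$, the term $h_n\psi^n$ contributes $nh_n\psi^{n-1}$ to $y$, $nh_n'\psi^{n-1}$ to $R_{12}$, and $n(n-1)h_n\psi^{n-2}$ to $R_{22}$, to leading order. The coefficient of $\psi^{n-1}$ in (\ref{E}) thus gives
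\begin{equation}\label{lin}
-ah_n'+\big[(n-1)(b_1\varrho+b_0)+b_1\varrho-c_1R_{11}\big]h_n=F_n ,
\end{equation}
where $F_n$ depends only on $g,\varrho,h_3,\dots,h_{n-1}$ and their derivatives.

At a zero of $a$, the bracket equals
\[
v\big[(n-1)(2z-m)+2z+R_{11}\big].
\]
For $n=2$ this is also the derivative of the algebraic part of (\ref{ric}) with respect to $\varrho$. By (\ref{root}) it has the sign of $-a'$ for every $n\ge2$. So Lemma \ref{saddle} applies at every order. The value of $\varrho$ at the zero is fixed by (\ref{root}), and between zeros the equations are regular. We conclude that {\it $g$ determines the Taylor series of $h$ along all of $C$.}

\medskip
\noindent{\bf Proof of Theorem \ref{rigid}(c).}
Let $h,\tilde h$ be Hamiltonizable, with the same section. Then $u=h-\tilde h$ is flat along $C$. It satisfies a homogeneous linear equation with smooth coefficients, whose principal part is that of (\ref{E}) along $h$.

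Near a singular point $(s_0,0)$, the entries $A_{12}$ and $A_{21}$ vanish on $C$. By Lemma \ref{coeff}, the quotients $j_1j_2A_{12}/\psi$ and $j_1j_2A_{21}/\psi$ take the values $v(2z-m)$ and $v\kappa(2m-z)$ at that point. After division by $A_{12}$, the equation for $\psi>0$ becomes
\begin{equation}\label{corner}
u_{\psi\psi}+\frac{B}{\psi}\,u_{s\psi}-\Gamma u_{ss}=O(1/\psi)\,(|u|+|\nabla u|).
\end{equation}
Here $B$ and $\Gamma$ are smooth, $\Gamma>0$, and $B(s,0)$ has the sign of $s-s_0$. For small $\eta$ and large $\Lambda$, put
\[
E(\psi)=\int_{|s-s_0|\le\eta-\Lambda\psi}(u_\psi^2+\Gamma u_s^2+u^2)\,ds .
\]
Differentiate and integrate by parts. The right endpoint contributes
\[
-\Lambda(u_\psi^2+\Gamma u_s^2+u^2)-(B/\psi)u_\psi^2+2\Gamma u_su_\psi .
\]
This is nonpositive for large $\Lambda$, because $B/\psi$ is bounded below there. The left endpoint is treated in the same way. Thus $E'\le KE/\psi$ for a constant $K$. Since $E$ is flat at $\psi=0$, it vanishes. So $u=0$ near each singular point, for $\psi\ge0$.

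Let $u_+$ equal $u$ for $\psi\ge0$ and $0$ for $\psi<0$. It is a smooth solution of the same linear equation. Its support is a compact subset of the domain obtained from $\{\psi>-\eta\}$ by deleting the meridian segments that run down from the singular points. This domain is simply connected and the equation is strictly hyperbolic on it. So the symbol factors as $\xi(Z_1)\xi(Z_2)$ with independent fields $Z_1,Z_2$. Take $T$ from Lemma \ref{time}.

Suppose that $u_+\not\equiv0$, and consider a point of its support where $T$ is smallest. The level curve of $T$ through this point is noncharacteristic, and $u_+$ vanishes on one side of it. By uniqueness in the strictly hyperbolic Cauchy problem, $u_+$ vanishes near the point. This is a contradiction. The lower hemisphere is handled identically, so $h=\tilde h$.

Finally, the reflection of a Hamiltonizable body in the middle plane is Hamiltonizable, with the same inertia and the same section. It is therefore the same body. \qed

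\subsection{Prescribing the section}

We prove Theorem \ref{open}. Let $h_0$ be Hamiltonizable and symmetric in the three principal planes, with section $g_0$. Let $g$ run through a sequence of doubly symmetric ovals tending to $g_0$. In view of Theorem \ref{rigid}(c), it suffices to construct, for $g$ close to $g_0$, symmetric solutions $h$ of (\ref{E}) with $h|_C=g$ and $h\to h_0$. They are then support functions of bodies, because $R>0$ is an open condition.

\medskip
\noindent{\it Step 1. A formal solution.}
In each open quadrant of $C$ the function $v$ has constant sign. At the two ends $a=h\alpha_1$ takes opposite signs. Since $a'=-v(m+R_{11})$ at every zero, $a$ has exactly one zero in the quadrant.

Set the odd Taylor coefficients equal to zero, and solve (\ref{ric}) and (\ref{lin}) successively at this zero by Lemma \ref{saddle}. The solutions extend to the closed quadrant. For (\ref{lin}) this holds by linearity, and for (\ref{ric}) by closeness to the solution belonging to $h_0$. At the ends of the quadrant the equations are regular and invariant under reflection. So the solutions extend to smooth doubly symmetric functions on $C$. Each converges to the corresponding coefficient of $h_0$.

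By Borel's theorem and the open mapping theorem, these series are the Taylor series of symmetric functions $h_*$ with $h_*\to h_0$ in $C^\infty$. The $2$-form $d\Theta$ of $h_*$ is flat along $C$ and tends to zero.

\medskip
\noindent{\it Step 2. The equation on a triangle.}
In principal axes put $p_i=\gamma_i^2$, and let $\cT=\{p_i\ge0,\ \sum p_i=1\}$. Symmetric smooth functions on $S^2$ are the same as smooth functions on $\cT$, with the same topology \cite{Whitney}. Extend $h$ with degree $\frac12$ in $p$. Then $r_i=\gamma_i\hat r_i$ with $\hat r_i=2\,\partial h/\partial p_i$. Writing $\rho_i=\gamma_i\hat\rho_i$, we turn (\ref{theta}) into
\begin{equation}\label{tri}
\Big(I_i+\sum_lp_l\hat r_l^2\Big)\hat\rho_i-\hat r_i\sum_lp_l\hat r_l\hat\rho_l=\lambda,\qquad \sum_lp_l\hat\rho_l=1 .
\end{equation}
This linear system for $(\hat\rho,\lambda)$ has determinant $\pm\det S\neq0$, and $\Theta=\frac12\sum\hat\rho_i\,dp_i$. So $d\Theta=0$ is a quasilinear equation with smooth coefficients on the closed triangle. Its symbol is $\sigma(\xi)=\pm\,\xi\wedge\hat A\xi$, where $\hat A$ is the derivative of $\Theta$ with respect to $dh$. It has three properties.

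\begin{enumerate}
\item[(i)] {\it The sides of $\cT$ are characteristic for every $h$.} On $p_i=0$, adding a multiple of $dp_i$ to $dh$ changes only $\hat r_i$. In (\ref{tri}) this changes only $\hat\rho_i$. Hence $dp_i$ is an eigenvector of $\hat A$.

\item[(ii)] {\it Along $h_0$ the equation is strictly hyperbolic except at one point $P_0$, interior to the side $p_2=0$.} In the interior $\hat A$ is conjugate to $A$. By continuity they have the same eigenvalues everywhere.

\item[(iii)] Put $q=p_2$ and $\zeta=p_3$, and call $q=0$ the {\it base}. For a suitable choice of the sign of $\sigma$, along $h_0$ we have
\[
\sigma(dq)/q>0\ \text{ and }\ \sigma(d\zeta)<0\ \text{ at }P_0,
\]
\[
(\zeta-\zeta(P_0))\,\sigma(dq,d\zeta)>0\ \text{ on the rest of the base}.
\]
Near $P_0$ this follows from (\ref{corner}) and $q=\sin^2\psi$. The last inequality persists along the base, since by (i) and (ii) $\sigma(dq,d\zeta)$ cannot vanish there.
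\end{enumerate}

\noindent{\it Step 3. Global coordinates.}
On $\cT\setminus\{P_0\}$ write the symbol along $h_0$ as $\sigma(\xi)=\xi(Z_1)\xi(Z_2)$. Choose the signs so that $Z_1q$ and $Z_2q$ are positive near $P_0$ for $q>0$. Call a vector {\it future} if it is a positive combination of $Z_1$ and $Z_2$. Call a function {\it increasing} if its derivatives along both fields are positive.

By (i) and (iii), along the base one field points into $\cT$, while the other is tangent and points away from $P_0$. At an end of the base, the first field is tangent to the lateral side and the second points out of $\cT$. By (i) and (ii) this persists along that side. So future vectors enter $\cT$ through the base and leave through the two lateral sides.

Let $t_0=q\exp\big(L(\zeta-\zeta(P_0))^2\big)$. By (iii), $\sigma(dt_0)/q>0$ on the whole base if $L$ is large. Then $t_0$ is increasing on $\{0<t_0\le3\eta\}$ for some $\eta>0$. Lemma \ref{time} gives an increasing function $T$ on $\{t_0\ge\eta\}$. Put
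\[
t=\varphi(t_0)+\epsilon\,\chi(t_0)\,T .
\]
Here $\varphi$ is the identity near $0$, has positive derivative on $[0,3\eta)$, and is constant afterwards. The cutoff $\chi$ is $0$ on $[0,\eta]$ and $1$ on $[2\eta,\infty)$. For small $\epsilon>0$, the function $t$ is increasing off the base and equals $t_0$ near it.

Since $\sigma(d\zeta)<0$ near $P_0$, the field $\partial_q$ is future in a punctured neighborhood of $P_0$. By a partition of unity, extend it to a smooth field $Y$ on $\cT$ that is future away from $P_0$. Then $Yt>0$ everywhere, so every backward orbit of $Y$ reaches the base. Let $X$ be the value of $\zeta$ at the point where it does. In the coordinates $(t,X)$,
\[
\cT=\{0\le X\le1,\ 0\le t\le\tau(X)\},
\]
with $\tau$ Lipschitz and $\tau(0)=\tau(1)=0$. We have $\sigma(dt)/t>0$ on $\cT$. We also have $\sigma(dX)<0$: away from $P_0$ because $dX$ annihilates a future vector, and at $P_0$ by (iii).

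By (i), the coefficient of $h_{tt}$ is divisible by $t$ for every $h$. For $h$ that is $C^1$-close to $h_0$ we may thus normalize this coefficient to be $t$. Writing $h=h_*+u$, we arrive at
\begin{equation}\label{normal}
t\,u_{tt}+B\,u_{tX}-\Gamma\,u_{XX}=H+f(t,X).
\end{equation}
The coefficients $B,\Gamma,H$ are smooth functions of $(t,X,u,u_t,u_X)$, defined for small $(u,\nabla u)$. They stay bounded in $C^\infty$ as $g\to g_0$. Moreover $\Gamma$ has a positive lower bound, and $H=uH_0+u_tH_1+u_XH_2$. The error $f$ is flat at $t=0$ and tends to zero in $C^\infty$.

Extend $B$, $\log\Gamma$, the $H_l$ and $f$ to a cylinder $0\le t\le t_1$, $X\in\R/3\mathbb Z$, by Stein's extension operator for Lipschitz domains \cite[Ch.~VI]{Stein}. For $f$, first set $f=0$ on $t\le0$. All the listed properties are preserved. It now suffices to solve (\ref{normal}) on the cylinder.

\medskip
\noindent{\it Step 4. The flat remainder.}
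For $t>0$, (\ref{normal}) is a strictly hyperbolic quasilinear equation. We use local existence, continuation under a $C^2$ bound, and Moser's product and commutator estimates \cite[Chs.~13, 16]{Taylor}. Solve with zero Cauchy data at $t=t_*>0$. All norms below are in the variable $X$. Suppose that up to time $t$
\begin{equation}\label{boot}
\|u\|_{W^{2,\infty}}+\|u_t\|_{W^{1,\infty}}\le\eta_0 ,
\end{equation}
where $\eta_0$ is small and fixed. The equation gives $u_{tt}=O(1/t)$, so the total $t$-derivative of $\Gamma$ is $O(1/t)$. For $n\ge2$ put
\[
E_n=\sum_{l\le n}\int\Big(t\,(\partial_X^lu_t)^2+\Gamma\,(\partial_X^lu_X)^2+(\partial_X^lu)^2\Big)dX .
\]
Differentiate (\ref{normal}) $l$ times in $X$, multiply by $\partial_X^lu_t$, and integrate by parts. Under (\ref{boot}), the commutators and $\partial_X^lH$ are bounded in $L^2$ by a constant times $\|u\|_{H^{n+1}}+\|u_t\|_{H^n}$. The square of this quantity is $O(E_n/t)$. Hence
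\[
E_n'\le K_n\big(E_n/t+\|f\|_{H^n}^2\big),
\]
with $K_n$ independent of $t_*$ and $g$. For $2N\ge K_n$, Gronwall's lemma gives
\begin{equation}\label{energy}
E_n(t)\le K_n\,t^{2N+1}\sup_{0<t'\le t_1}\big\|t'^{-N}f(t')\big\|_{H^n}^2 .
\end{equation}
For each $n$ and $N$, the supremum is finite and tends to zero as $g\to g_0$.

The left side of (\ref{boot}) is at most a constant times $(E_2/t)^{1/2}$. So for $g$ close to $g_0$, estimate (\ref{energy}) with $n=2$ improves (\ref{boot}). The solution therefore exists up to $t_1$, and (\ref{energy}) holds for all $n$ and all large $N$. The equation then bounds the higher $t$-derivatives, also by arbitrarily high powers of $t$.

Let $t_*\to0$ and extract a convergent subsequence. The limit $u$ is smooth, is flat at $t=0$, and solves (\ref{normal}). By (\ref{energy}), $u\to0$ in $C^\infty$ as $g\to g_0$. Thus $h=h_*+u$ is the required solution. \qed

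\section{Rubber rolling over a sphere}

\subsection{Deforming the balanced ball}

We prove Theorem \ref{sphere}. Let $I=i+\varepsilon N$ and $h=b+f(p)$, with $p_i=\gamma_i^2$ in the principal axes of $N$. On the plane $\sum p_i=1$ choose affine coordinates $(n,\tau)$, where $n=(N\gamma,\gamma)$. Write
\[
d\Theta=\mathcal E(f,\varepsilon)\,d\tau\wedge dn .
\]
Put $l=3$ if $k\ne0$, and $l=2$ if $k=0$.

By (\ref{Theta}), $\det S\,\det(1+kR)\,\Theta$ is polynomial in $\gamma$, $\varepsilon$ and the $p$-derivatives of $f$ of order less than $l$. It is invariant under sign changes of the $\gamma_i$, so it is a polynomial $1$-form in $p$ and those quantities. The factor $\det S\,\det(1+kR)$ is likewise a polynomial, and is a nonzero constant at $f=0$, $\varepsilon=0$.

For $K>0$, let $\mathcal X_m$ be the space of real power series in $(n,\tau)$ with finite norm
\[
\|f\|_m=\sum_{d\ge0}(d+1)^m\frac{K^d}{d!}\max_{|\alpha|=d}|\partial^\alpha f(0)| .
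\]
These series converge for $|n|+|\tau|<K$, a domain that contains $\cT$ when $K$ is large. By the Leibniz rule, $\mathcal X_0$ is a Banach algebra. Partial derivatives map $\mathcal X_{m+1}$ to $\mathcal X_m$ with norm $O(1/K)$. Integration in $\tau$ from $\tau=0$ maps $\mathcal X_m$ to $\mathcal X_{m+1}$ with norm $O(K)$. In particular $\mathcal E:\mathcal X_l\times\R\to\mathcal X_0$ is analytic near the origin. Also $\mathcal E(0,\varepsilon)=0$, because the ball is Hamiltonizable.

We linearize in $f$. Put $j=i+b^2$. Then
\[
\theta=\frac{b\nabla f}{j}-\frac{\varepsilon\nabla n}{2j}+\frac{\varepsilon b}{j^2}\big(f\nabla n-(N\nabla f)_{\rm tan}\big)+O(\varepsilon^2)+O(f^2),
\]
\[
c_k=\frac{1-\beta}{1+\beta}-\frac{k(\Delta f+2f)}{(1+\beta)^2}+O(f^2).
\]
At $\varepsilon=0$ the part of $\Theta$ linear in $f$ is exact. So $D_f\mathcal E(0,\varepsilon)=\varepsilon\mathcal L+O(\varepsilon^2)$, where $(\mathcal Lf)\,d\tau\wedge dn$ is the differential of
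\begin{multline}\label{L}
\frac{k(\Delta f+2f)}{2j(1+\beta)}\,dn-\frac{k(1-\beta)}{2j(1+\beta)}\big(\nabla^2f(\nabla n,\cdot)+f\,dn\big)\\
+\frac{(1-\beta)b}{j^2}\big(f\,dn-(N\nabla f,d\gamma)\big).
\end{multline}

Let $f$ be a polynomial of degree $d$ in $p$. We compute modulo exact forms and forms with coefficients of degree less than $d$. First,
\[
\Delta f\equiv-2d(2d+1)f,\qquad (N\nabla f,d\gamma)\equiv-d\,f\,dn .
\]
Next, $\nabla^2f(\nabla n,\cdot)+\nabla^2n(\nabla f,\cdot)$ is exact, and $\nabla^2n=2N-2n$ on tangent vectors. Hence $\nabla^2f(\nabla n,\cdot)\equiv(2d-2)f\,dn$. Substitution in (\ref{L}) gives
\[
\mathcal Lf=\frac{\mu_d}{2bj(1+\beta)}\,\partial_\tau f+(\text{terms of degree at most }d-2).
\]

Write accordingly $\mathcal L=\mathcal L_0+\mathcal L_1$, where $\mathcal L_0$ acts on homogeneous polynomials of degree $d$ in $(n,\tau)$ by the first term. Since $\mu_d$ is a polynomial in $d$ of degree $l-1$, both are differential operators of order at most $l$ with polynomial coefficients. The operator $\mathcal L_1$ lowers degrees by at least two, so its norm from $\mathcal X_l$ to $\mathcal X_0$ is $O(K^{-2})$.

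By (\ref{nonres}), $|\mu_d|$ is bounded below by a positive multiple of $(d+1)^{l-1}$. So $\mathcal L_0$ maps $\{f\in\mathcal X_l:f|_{\tau=0}=0\}$ isomorphically onto $\mathcal X_0$, with inverse of norm $O(K)$. Fix $K$ large. Then $\mathcal L$ is an isomorphism on the same subspace, and so is $D_f\mathcal E(0,\varepsilon)$ for small $\varepsilon\neq0$.

By the implicit function theorem, the small solutions of $\mathcal E(f,\varepsilon)=0$ form an analytic manifold. It is parametrized by $f|_{\tau=0}$, which is an arbitrary small function of $n$ in $\mathcal X_l$. For these solutions $b+f$ is the support function of a real analytic body. \qed

\subsection{Homogeneous bodies}

We prove Corollary \ref{homog}. Take $k=0$, and regard $i$ as a parameter near $i_0=2b^2/5$. By Theorem \ref{rigid}(a), $\mathcal E$ vanishes identically at $\varepsilon=0$. So the implicit function theorem applies to $\mathcal E/\varepsilon$, including at $\varepsilon=0$. It gives solutions $f=\Psi(g,i,\varepsilon)$ with $f|_{\tau=0}=g$ and $\Psi(0,i,\varepsilon)=0$. The derivative $\Psi_0=D_g\Psi(0,i_0,0)$ maps onto $\ker\mathcal L$.

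Let $\mathbb I(f)$ be the inertia tensor of the homogeneous body of unit mass with support function $b+f$. By symmetry the center of mass is $O$ and $\mathbb I(f)$ is diagonal. Also $\mathbb I(0)=i_0$. We must solve $\mathbb I(\Psi(g,i,\varepsilon))=i+\varepsilon N$.

Put $g=\varepsilon\hat g$ and $i=i_0+\varepsilon\hat\imath$, and divide by $\varepsilon$. The equation extends smoothly to $\varepsilon=0$, where it reads
\begin{equation}\label{hom}
D\mathbb I(0)\,\Psi_0\hat g-\hat\imath=N .
\end{equation}
The traceless part of $D\mathbb I(0)f$ is a nonzero multiple of $\int f\,(\gamma\otimes\gamma-\frac13)\,dS$. By (\ref{L}), $\ker\mathcal L$ contains $n$ and $n^2-(N^2\gamma,\gamma)$. For these two functions the mean value of $f\,(\gamma\otimes\gamma-\frac13)$ on $S^2$ equals, respectively,
\[
\tfrac2{15}N\qquad\text{and}\qquad-\tfrac2{35}\big(N^2-\tfrac13\operatorname{tr}N^2\big).
\]
These matrices are independent, because $N$ has simple eigenvalues. The left side of (\ref{hom}) therefore maps onto the diagonal matrices. By the implicit function theorem, for each small $\varepsilon\ne0$ there is a manifold of solutions $(\hat g,\hat\imath)$ of codimension three. The corresponding bodies are homogeneous and Hamiltonizable, and their inertia $i+\varepsilon N$ has three distinct eigenvalues. \qed

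\section{Some directions for research}

\subsection{The remaining sections}
Can a Hamiltonizable body with three distinct moments have only one plane of symmetry? Without the other symmetries, (\ref{ric}) and (\ref{lin}) must be solved on arcs with a singular point at each end. This imposes a matching condition at every order. One would also like to know how the bodies degenerate at the boundary of $\mathcal U_I$.

\subsection{Integrability}
Each body in Theorem \ref{open} defines a geodesic flow on $S^2$. For the ball over a plane this flow is integrable \cite{KE,BM}. For which ovals in $\mathcal U_I$ does it remain so?

\subsection{Rigidity over a sphere}
Theorem \ref{rigid} rests on the hyperbolicity of (\ref{E}). For $k\ne0$ the factor $c_k$ contains second derivatives of $h$, and we do not know whether Hamiltonizability still forces a symmetry.

\begin{thebibliography}{99}

\bibitem{BBM} Bolsinov, A.V., Borisov, A.V., Mamaev, I.S., Rolling of a ball without spinning on a plane: the absence of an invariant measure in a system with a complete set of integrals, {\em Regul. Chaotic Dyn.} \textbf{17}, 571--579, 2012.

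\bibitem{BM} Borisov, A.V., Mamaev, I.S., Rolling of a non-homogeneous ball over a sphere without slipping and twisting, {\em Regul. Chaotic Dyn.} \textbf{12}, 153--159, 2007.

\bibitem{BMB} Borisov, A.V., Mamaev, I.S., Bizyaev, I.A., The hierarchy of dynamics of a rigid body rolling without slipping and spinning on a plane and a sphere, {\em Regul. Chaotic Dyn.} \textbf{18}, 277--328, 2013.

\bibitem{CCLM} Cantrijn, F., Cort\'es, J., de Le\'on, M., Mart\'{\i}n de Diego, D., On the geometry of generalized Chaplygin systems, {\em Math. Proc. Camb. Phil. Soc.} \textbf{132}, 323--351, 2002.

\bibitem{Chaplygin} Chaplygin, S.A., On the theory of the motion of nonholonomic systems. Theorem on the reducing factor, {\em Mat. Sbornik} \textbf{28}, 303--314, 1911.

\bibitem{FGM} Fedorov, Yu.N., Garc\'{\i}a-Naranjo, L.C., Marrero, J.C., Unimodularity and preservation of volumes in nonholonomic mechanics, {\em J. Nonlinear Sci.} \textbf{25}, 2015 (arXiv:1304.1788).

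\bibitem{GM} Garc\'{\i}a-Naranjo, L.C., Marrero, J.C., The geometry of nonholonomic Chaplygin systems revisited, {\em Nonlinearity} \textbf{33}, 2020 (arXiv:1812.01422).

\bibitem{HR} Haefliger, A., Reeb, G., Vari\'et\'es (non s\'epar\'ees) \`a une dimension et structures feuillet\'ees du plan, {\em Enseign. Math.} \textbf{3}, 107--125, 1957.

\bibitem{Kich} Kichenassamy, S., {\em Fuchsian Reduction}, Birkh\"auser, 2007.

\bibitem{Koiller} Koiller, J., Conformally symplectic Chaplygin reduction in rubber rolling of surfaces of revolution over the plane, arXiv:2510.22032, 2025.

\bibitem{KE} Koiller, J., Ehlers, K., Rubber rolling over a sphere, {\em Regul. Chaotic Dyn.} \textbf{12}, 127--152, 2007 (arXiv:math/0612036).

\bibitem{Stein} Stein, E.M., {\em Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

\bibitem{Taylor} Taylor, M.E., {\em Partial Differential Equations III: Nonlinear Equations}, Springer, 1996.

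\bibitem{Voss} Voss, K., \"Uber geschlossene Weingartensche Fl\"achen, {\em Math. Ann.} \textbf{138}, 42--54, 1959.

\bibitem{Wagschal} Wagschal, C., Le probl\`eme de Goursat non lin\'eaire, {\em J. Math. Pures Appl.} \textbf{58}, 309--337, 1979.

\bibitem{Whitney} Whitney, H., Differentiable even functions, {\em Duke Math. J.} \textbf{10}, 159--160, 1943.

\bibitem{Yaroshchuk} Yaroshchuk, V.A., New cases of the existence of an integral invariant in a problem on the rolling of a rigid body, without slippage, on a fixed surface, {\em Vestnik Moskov. Univ. Ser. I Mat. Mekh.}, no.~6, 26--30, 1992.

\end{thebibliography}
\end{document}
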